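\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cat}{\mathrm{Cat}}
\DeclareMathOperator{\adj}{adj}

\title{\textbf{Equations for Frame Decomposable Tensors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Oeding, Robeva and Sturmfels found determinantal equations for binary forms that decompose into a unit norm tight frame of at most nine vectors. We prove their conjecture that this holds for frames of every length. We then determine the equations of lowest possible degree in any number of variables, and we give complete set-theoretic equations for ternary forms of large degree.
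\end{abstract}

\section{Introduction}

Equations for a variety of decomposable tensors tell us whether a given tensor can be approximated by decompositions of the desired kind. For Waring decompositions, the classical equations are minors of catalecticant matrices. This paper finds their counterparts when the vectors in the decomposition must form a tight frame.

Let $R=\CC[x_1,\ldots,x_n]$ and $q=x_1^2+\cdots+x_n^2$, with associated bilinear form $\langle\,,\rangle$. Throughout,
$$ r>n\geq 2,\qquad c=r/n,\qquad k=r-n+1. $$
By a \emph{frame} we mean a point of the variety of finite unit norm tight frames, that is, a solution $V=(v_1,\ldots,v_r)\in(\CC^n)^r$ of
$$ q(v_1)=\cdots=q(v_r)=1,\qquad v_1v_1^T+\cdots+v_rv_r^T=c\,\Id_n. $$
We view a symmetric tensor $T$ of order $d$ as a linear functional on $R_d$, so $v^{\otimes d}$ is evaluation at $v$. The \emph{catalecticant} $\Cat_i$ is the matrix $(T(fg))$, where $f$ and $g$ run over the monomials of degrees $i$ and $d-i$. The \emph{fradeco variety} $\cT_{r,n,d}\subset\PP(R_d^*)$ is the closure of the set of tensors $\sum_j\lambda_jv_j^{\otimes d}$ with $V$ a frame and $\lambda\in\CC^r$.

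Oeding, Robeva and Sturmfels introduced this variety in \cite{ORS}. Their main theorem \cite[Theorem 3.1]{ORS} gives, for $3\leq r\leq 9$ and $d\geq 2r-2$, a matrix of linear forms whose maximal minors are a Gr\"obner basis for the prime ideal of $\cT_{r,2,d}$. They conjectured that such a matrix exists for all $r$, and proposed a formula for odd $r$ \cite[Conjecture 3.3]{ORS}. For $n\geq3$ they showed that every equation has degree at least $k$, and they computed equations in small cases. Related work treats the orthogonally decomposable case $r=n$ \cite{BDS,BDHR,Rob} and the variety of frames itself \cite{BFR,CMS,Str}. We know of no later progress on the equations of $\cT_{r,n,d}$ for $r>n$.

We prove three results.
\begin{itemize}
\item The conjecture holds for all $r$, with an explicit matrix in both parities (Theorem \ref{thm:binary}).
\item For all $n\geq 3$, the equations of degree $k$ for $\cT_{r,n,d}$ correspond bijectively to those for the secant variety $\sigma_{r-n}\nu_{d-2}\PP^{n-1}$. For large $d$, they define $\cT_{r,n,d}$ near a general point (Theorem \ref{thm:lowest}).
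\item For all $r\geq 4$ and $d\geq 2r$, the variety $\cT_{r,3,d}$ is the zero set of explicit linear combinations of catalecticant minors, of degrees $r-2,\ldots,r+1$ (Theorem \ref{thm:ternary}).
\end{itemize}
For $n\geq5$ and large $r$, no description of the last kind exists (Proposition \ref{prop:five}). We do not settle the case $n=4$, nor do we claim that our ternary equations generate the prime ideal.

\begin{example}
The census in \cite[Table 2]{ORS} lists $6$ quadrics for $\cT_{4,3,4}$, $27$ quadrics for $\cT_{4,3,5}$, one cubic for $\cT_{5,3,4}$, $20$ cubics for $\cT_{5,3,5}$, and one quartic for $\cT_{6,3,5}$. Theorem \ref{thm:lowest} explains all of them. In order, they come from the quadrics of $\nu_2\PP^2$, the quadrics of $\nu_3\PP^2$, the symmetric $3\times3$ determinant, the maximal minors of the $3\times6$ catalecticant, and the Aronhold invariant of plane cubics. \hfill$\diamondsuit$
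\end{example}

Section \ref{sec2} turns constraints on subsets of a frame into equations for tensors. Section \ref{sec3}, which can be read independently, treats binary forms. Section \ref{sec4} determines the equations of lowest degree, and Section \ref{sec5} treats ternary forms.

\section{Subsets of tight frames}\label{sec2}

Let $P(v_1,\ldots,v_s)$ be a polynomial that is homogeneous of degree $d$ in each of $s$ vectors. It lies in $R_d^{\otimes s}$, so $[P](T)=T^{\otimes s}(P)$ is a form of degree $s$ in $T$. Every form of degree $s$ equals $[P]$ for a unique symmetric $P$. We have
\begin{equation}\label{eq:polar}
[P]\Bigl(\sum_j\lambda_ju_j^{\otimes d}\Bigr)=\sum_{j_1,\ldots,j_s}\lambda_{j_1}\cdots\lambda_{j_s}P(u_{j_1},\ldots,u_{j_s}).
\end{equation}
For symmetric $P$, this vanishes for all $\lambda$ if and only if $P$ vanishes on all $s$-tuples of the $u_j$, with repetitions allowed. This is a standard tool for secant varieties; see \cite{SS}.

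Two matrices detect subsets of frames. The first is the $s\times s$ matrix
$$ B_s=c\cdot\mathrm{diag}\bigl(q(v_1),\ldots,q(v_s)\bigr)-\bigl(\langle v_i,v_j\rangle\bigr)_{i,j\leq s}. $$
On a frame we have $B_rV^T=0$, so $B_r$ has rank less than $k$. We put $\Phi=\det B_k$.

The second matrix $N$ has $r+1$ columns. We identify quadrics with symmetric matrices, and write $R_2^0$ for those of trace zero. The rows of $N$ are
$$ \bigl(h(v_1),\ldots,h(v_r),\,0\bigr)\qquad\hbox{and}\qquad\bigl(0,\ldots,q(v_j),\ldots,0,\,1\bigr), $$
where $h$ runs over a basis of $R_2^0$, and $q(v_j)$ stands in position $j$, for $j=1,\ldots,r$. On a frame, the kernel of $N$ contains $(1,\ldots,1,-1)^T$.

\begin{lemma}\label{lem:eqs}
Let $D$ be a $k\times k$ minor of $B_s$ with $k\leq s\leq r$, or a maximal minor of $N$ with $s=r$. Let $d_j\leq2$ be its degree in $v_j$. For $f_1,\ldots,f_s\in R_i$ and $g_j\in R_{d-i-d_j}$, the form
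\begin{equation}\label{eq:frameeq}
\bigl[\,D\cdot\det(f_a(v_b))\cdot g_1(v_1)\cdots g_s(v_s)\,\bigr]
\end{equation}
vanishes on $\cT_{r,n,d}$. It is a linear combination of $s\times s$ minors of $\Cat_i$.
\end{lemma}

\begin{proof}
Apply (\ref{eq:polar}) to a frame. The factor $\det(f_a(v_b))$ kills the terms with a repeated index, and $D$ kills the others. For the second claim, expand $D$ into monomials and use
\begin{equation}\label{eq:minor}
\bigl[\det(f_a(v_b))\,h_1(v_1)\cdots h_s(v_s)\bigr](T)=\det\bigl(T(f_ah_b)\bigr).\qedhere
\end{equation}
\end{proof}

We call the forms (\ref{eq:frameeq}) the \emph{frame equations}. For $J\subset[r]$, put $S_J=\sum_{j\in J}v_jv_j^T$. If the $v_j$ are unit vectors, Sylvester's determinant identity gives
\begin{align}
\Phi(v_1,\ldots,v_k)&=c^{k-n}\det\bigl(c\,\Id-S_{[k]}\bigr),\label{eq:phi1}\\
\Phi(v_1,\ldots,v_{k-1},x)&=c^{k-n}\bigl(q(x)\det M-x^T\adj(M)\,x\bigr),\qquad M=c\,\Id-S_{[k-1]}.\label{eq:phi2}
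\end{align}

A frame has \emph{full spark} if any $n$ of its vectors are independent. The real harmonic frames are examples. Here $v_j$ has coordinates $\sqrt{2/n}\cos(m\pi j/r)$ and $\sqrt{2/n}\sin(m\pi j/r)$ for the positive integers $m=n-1,n-3,\ldots$, together with $1/\sqrt n$ if $n$ is odd. These are distinct points on a rational normal curve.

\begin{lemma}\label{lem:phi}
Let $n\geq3$. The polynomial $\Phi$ is irreducible, and $\Phi(v,\ldots,v)\neq0$ for unit vectors $v$. The $k$-tuples that extend to frames are dense in the hypersurface $\{\Phi=0\}\subset(\PP^{n-1})^k$. The $(k-1)$-tuples that extend to frames are dense in $(\PP^{n-1})^{k-1}$.
\end{lemma}

\begin{proof}
For $v_1=\cdots=v_{k-1}=e_1$, the quadric (\ref{eq:phi2}) equals $c^{k-2}$ times
$$ c(c-k)\,x_1^2+(c-1)(c-k+1)\,(x_2^2+\cdots+x_n^2). $$
We have $1<c<k$. Also $c\neq k-1$, since $n-1$ does not divide $n^2$. So this quadric has rank $n\geq3$, and only one irreducible factor of $\Phi$, counted with multiplicity, involves $v_k$. By symmetry, either $\Phi$ is irreducible or each factor involves a single vector. In the latter case, replacing $e_1$ by $e_2$ would only rescale the quadric. This is false, because its two coefficients differ by $k-1$. Furthermore, $\Phi(v,\ldots,v)=c^{k-1}(c-k)\neq0$.

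Now take a real frame of full spark. The matrix $c\,\Id-S_{[k]}$ is positive semidefinite of rank $n-1$. Its adjugate is $ww^T$, where $w$ is normal to $v_{k+1},\ldots,v_r$. On the product of $k$ unit spheres, its determinant has the differential $-2\sum_{j\leq k}\langle w,v_j\rangle\langle w,\dot v_j\rangle$. This is nonzero, since one of $v_1,v_2$ is neither orthogonal nor parallel to $w$. Hence the nearby real zeros of $\Phi$ form a smooth hypersurface, which is Zariski dense in $\{\Phi=0\}$.

At these zeros, $c\,\Id-S_{[k]}$ is still positive semidefinite, with rank and trace equal to $n-1$. By the Schur--Horn theorem it is a sum of $n-1$ matrices $uu^T$ with $q(u)=1$. These vectors $u$ complete the frame. The last claim follows by projection.
\end{proof}

By (\ref{eq:polar}), the last claim recovers two facts from \cite[\S4]{ORS}: the variety $\cT_{r,n,d}$ contains $\sigma_{r-n}\nu_d\PP^{n-1}$, and its ideal is zero in degrees below $k$.

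\section{Binary forms}\label{sec3}

Let $n=2$, with variables $x,y$ and coordinates $t_i=T(x^iy^{d-i})$. Define the matrix $\cM_r$, with rows $0\leq i\leq r-2$ and columns $0\leq j\leq d-r$, by
$$
(\cM_r)_{ij}=\begin{cases}(r-2i-4)\,t_{i+j}+(r-2i)\,t_{i+j+2}&\hbox{if } 2i\neq r-4,\\ t_{i+j}+t_{i+j+4}&\hbox{if } 2i=r-4.\end{cases}
$$
Its first column involves $t_0,\ldots,t_r$, and the others are obtained by shifting indices. For odd $r$ this is the matrix proposed in \cite[Conjecture 3.3]{ORS}, up to the signs of its rows. The following theorem proves that conjecture.

\begin{theorem}\label{thm:binary}
For all $r\geq3$ and $d\geq2r-2$, the maximal minors of $\cM_r$ are a lexicographic Gr\"obner basis for the prime ideal of $\cT_{r,2,d}$. This variety is arithmetically Cohen--Macaulay of degree $\binom{d-r+1}{r-2}$. It is singular exactly where $\cM_r$ has rank at most $r-3$.
\end{theorem}

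The reason is that tightness is a linear condition on the binary form whose roots are the frame vectors. Put $z=x+\sqrt{-1}\,y$ and $w=x-\sqrt{-1}\,y$, so that $q=zw$, and let
$$ W=\Bigl\{\,\sum_{j=0}^ra_jz^jw^{r-j}\ :\ a_1=a_{r-1}=0\,\Bigr\}. $$

\begin{lemma}\label{lem:W}
Unit vectors $v_1,\ldots,v_r$ are a frame if and only if the form of degree $r$ with these roots lies in $W$. The matrix $\cM_r$ represents the pairing $W\times R_{d-r}\to\CC$, $(f,g)\mapsto T(fg)$.
\end{lemma}

\begin{proof}
Let $(z_j,w_j)$ be the coordinates of $v_j$, so $z_jw_j=1$. Tightness says $\sum z_j^2=\sum w_j^2=0$; this is the familiar description of planar frames \cite{GKK}. The form with roots $v_j$ is $\prod_j(z-z_j^2w)$. It satisfies $a_{r-1}/a_r=-\sum z_j^2$ and $a_1/a_0=-\sum w_j^2$. This proves the first claim.

The operator $\Theta=x\partial_x-y\partial_y=w\partial_z+z\partial_w$ sends $\sum a_jz^jw^{r-j}$ to $a_1w^r+a_{r-1}z^r$ modulo $q$. So $f\in W$ if and only if $q$ divides $\Theta f$. We have $(\cM_r)_{ij}=T(f_i\,x^jy^{d-r-j})$, where, in the two cases,
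\begin{align*}
f_i&=x^iy^{r-i-2}\bigl((r-2i-4)y^2+(r-2i)x^2\bigr), &\Theta f_i&=-(r-2i)(r-2i-4)\,x^iy^{r-i-2}\,q,\\
f_i&=(xy)^i(x^4+y^4), &\Theta f_i&=4(xy)^i(x^2-y^2)\,q.
\end{align*}
Thus $f_i\in W$. The lowest power of $x$ in $f_i$ is $x^i$, so $f_0,\ldots,f_{r-2}$ is a basis of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Let $I$ be the ideal of maximal minors, with zero set $X\subset\CC^{d+1}$. By Lemma \ref{lem:W}, the cone over $\cT_{r,2,d}$ lies in $X$, and $X$ is the image of
$$ \bigl\{([f],T)\in\PP(W)\times\CC^{d+1}\ :\ T(fR_{d-r})=0\bigr\}. $$
This is a vector bundle of rank $r$ over $\PP^{r-2}$. A general $f\in W$ has distinct roots off $\{q=0\}$, because $z^r+w^r$ does. These roots form a frame, and the fiber over $f$ is spanned by their $d$-th powers. Hence $X$ is irreducible and equals the cone over $\cT_{r,2,d}$.

Since $\dim X\leq2r-2$, the codimension of $I$ is $d-2r+3$, the largest possible for this format. So the Eagon--Northcott complex resolves $I$ \cite{EN}. This gives the Cohen--Macaulay property and the degree. It also shows that the Hilbert function depends only on the format.

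Order the variables by $t_0>\cdots>t_d$, and take columns $j_0<\cdots<j_{r-2}$. The largest variable in this submatrix is $t_{j_0}$, and it occurs only in the upper left entry. By induction, the minor has leading monomial $\prod_it_{i+j_i}$. Now consider the Hankel matrix $(t_{i+j})$ of the same format. Its ideal of maximal minors has the same codimension, and these same monomials generate its initial ideal \cite{Con}. As the Hilbert functions agree, they also generate the initial ideal of $I$. They are squarefree, so $I$ is radical, and hence prime.

Suppose $\cM_r$ has rank $r-2$ at $T$, with left kernel $\CC f$ and right kernel $G\subset R_{d-r}$. The differentials of the minors span $fG$, which has dimension $d-2r+3$. So $T$ is a smooth point. If the rank is smaller, all these differentials vanish.
\end{proof}

Primality of $I$ also follows from Eisenbud's theorem on $1$-generic matrices \cite{Eis}. The description of the singular locus confirms \cite[Remark 3.4]{ORS} for all $r$.

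\begin{example}
The first new case is $r=10$. After scaling rows, the first column of $\cM_{10}$ is
$$(3t_0+5t_2,\ t_1+2t_3,\ t_2+3t_4,\ t_3+t_7,\ t_4-t_6,\ t_5,\ 3t_6+t_8,\ 2t_7+t_9,\ 5t_8+3t_{10})^T.$$
This column and its next eight shifts have a determinant that defines $\cT_{10,2,18}\subset\PP^{18}$. \hfill$\diamondsuit$
\end{example}

\section{Equations of lowest degree}\label{sec4}

The minors of $\cM_r$ have the lowest possible degree $k=r-1$. Here is their analogue in more variables. We write $I(\,\cdot\,)_k$ for the degree $k$ part of the ideal of a variety.

\begin{theorem}\label{thm:lowest}
Let $r>n\geq3$ and $d\geq3$.
\begin{itemize}
\item[(a)] The map $[F]\mapsto[\Phi F]$, for symmetric $F$, is an isomorphism
$$ I(\sigma_{r-n}\nu_{d-2}\PP^{n-1})_k\ \longrightarrow\ I(\cT_{r,n,d})_k. $$
\item[(b)] Suppose $d\geq2\lceil\frac{r-1}{n-1}\rceil+n+3$. Let $T=\sum\lambda_jv_j^{\otimes d}$, where $V$ is a frame of full spark and all $\lambda_j\neq0$. Near $T$, the scheme defined by $I(\cT_{r,n,d})_k$ is smooth and equals $\cT_{r,n,d}$.
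\end{itemize}
\end{theorem}

The variety $\cT_{r,n,d}$ is irreducible \cite[\S2]{ORS}, so part (b) makes it a component of the zero set of these equations. The proof of (b) compares conormal spaces, as is done for secant varieties in \cite{LO}. We need one lemma. Write $v_J=(v_j)_{j\in J}$ and $\lambda_J=\prod_{j\in J}\lambda_j$.

\begin{lemma}\label{lem:bpf}
For a frame of full spark, the quadrics $\Phi(v_J,x)$ with $|J|=k-1$ have no common zero in $\PP^{n-1}$.
\end{lemma}

\begin{proof}
By (\ref{eq:phi2}), a common zero $u\in\CC^n$ satisfies $q(u)\det S_L=u^T\adj(S_L)u$ for all $L$ of size $n$. The Cauchy--Binet formula gives
$$ \sum_{|L|=n}\det S_L=c^n,\qquad\sum_{|L|=n}\adj S_L=kc^{n-1}\Id,\qquad\sum_{|E|=n+1}\det S_E=(r-n)c^n. $$
Since $c\neq k$, we get $q(u)=0$, and so $u^TS_L^{-1}u=0$ for all $L$. Choose $E$ of size $n+1$ with $S_E$ invertible. From $\sum_{L\subset E}\adj S_L=2\adj S_E$ we get $u^TS_E^{-1}u=0$. For $L=E\setminus\{j\}$ we have
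$$ u^TS_L^{-1}u=u^TS_E^{-1}u+\frac{(v_j^TS_E^{-1}u)^2}{1-v_j^TS_E^{-1}v_j}. $$
Hence $v_j^TS_E^{-1}u=0$ for all $j\in E$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lowest}]
(a) Let $P$ be symmetric in $k$ vectors. By (\ref{eq:polar}) and Lemma \ref{lem:phi}, the form $[P]$ vanishes on $\cT_{r,n,d}$ if and only if $\Phi$ divides $P$ and $P$ vanishes on $\{v_1=v_2\}$. Since $\Phi$ is not identically zero on this linear space, this means that $P=\Phi F$, where $F$ is symmetric of degree $d-2$ in each vector and vanishes on $\{v_1=v_2\}$. By (\ref{eq:polar}), the last condition says that $[F]$ vanishes on all sums of $k-1=r-n$ powers.

(b) Put $m=\lceil\frac{r-1}{n-1}\rceil$, and let $\fa\subset R$ be the ideal of the $r$ points. By full spark, any $r-1$ of them lie on $m$ hyperplanes that miss the remaining point. So $\fa$ has regularity at most $m+1$. Choose $f_j\in R_{m+1}$ and $g_j\in R_{d-m-3}$ with $f_j(v_i)=g_j(v_i)=\delta_{ij}$. Ideals of points satisfy $\mathrm{reg}\,\fa^2\leq2\,\mathrm{reg}\,\fa$ \cite{Cha,GGP}. Therefore $(\fa^2)_d$ consists of all forms singular at the $r$ points.

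Let $\mathcal N\subset R_d$ be the space of differentials at $T$ of the forms in $I(\cT_{r,n,d})_k$. The differential of $[\Phi F]$ is
$$ k!\sum_{|J'|=k-1}\lambda_{J'}\,\Phi(v_{J'},x)\,F(v_{J'},x). $$
Fix $J$ of size $k-1$, and let $f\in\fa_{m+1}$ and $g\in\fa_{d-m-3}$. Take for $F$ the product of the two $k\times k$ determinants obtained by evaluating the lists $(f_J,f)$ and $(g_J,g)$ at $k$ vectors. Only $J'=J$ contributes, so $\Phi(v_J,x)fg\in\mathcal N$. The products $fg$ span $(\fa^2)_{d-2}$. By Lemma \ref{lem:bpf}, the span of the quadrics $\Phi(v_J,x)$ contains a regular sequence of length $n$, so their ideal contains $R_{n+1}$. Since $d-n-1\geq2m+2$, we conclude that
$$ \mathcal N\ \supset\ R_{n+1}\cdot(\fa^2)_{d-n-1}\ =\ (\fa^2)_d. $$
So every tangent vector to the affine cone over our scheme is the derivative of $\sum\lambda_jv_j^{\otimes d}$ in some direction $(\dot V,\dot\lambda)$ with $\langle v_j,\dot v_j\rangle=0$. This direction is unique, as one sees by evaluating on multiples of $f_j^2$.

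Next fix $K$ of size $k$, and form $F$ from the lists $f_K$ and $g_K$. Differentiating (\ref{eq:polar}) for $P=\Phi F$ shows that $\Phi(v_K)$ has derivative zero along $\dot V$. By (\ref{eq:phi1}), this says $w^T\dot S_Kw=0$, where $w$ is normal to the $n-1$ vectors outside $K$. The identity $w^T\dot S_{[r]\setminus K}w=0$ is automatic. Hence $w^T\dot S_{[r]}w=0$ for all such normals $w$. Choose linear coordinates $y_i$ in which the first $n+1$ points are $e_1,\ldots,e_n,\sum e_i$. Up to scaling, the forms $\langle w,x\rangle$ include all $y_i$ and $y_i-y_j$, and their squares span $R_2$. Therefore $\dot S_{[r]}=0$.

Finally, the map $V\mapsto S_{[r]}$, from tuples of unit vectors to symmetric matrices of trace $r$, is a submersion at $V$; compare \cite{Str}. Indeed, a symmetric matrix orthogonal to the image of the differential has every $v_j$ as an eigenvector, so it is scalar. Thus the frames form a manifold near $V$, and $\dot V$ is tangent to it. We have shown that the tangent space of the cone over our scheme equals that of an immersed manifold inside the cone over $\cT_{r,n,d}$. This proves (b).
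\end{proof}

\section{Ternary forms}\label{sec5}

In this section $n=3$, so $c=r/3$ and $k=r-2$, until we reach Proposition \ref{prop:five}.

\begin{theorem}\label{thm:ternary}
Let $r\geq4$ and $d\geq2r$. Then $\cT_{r,3,d}$ is the common zero set of the $(r+1)\times(r+1)$ minors of $\Cat_r$ and the frame equations (\ref{eq:frameeq}) with $i=r-1$ and $s\in\{r-2,r-1,r\}$.
\end{theorem}

In a limit of frames, vectors may collide or approach the conic $Q=\{q=0\}$. We first describe all such limits, and then show that the frame equations detect their subschemes.

\subsection{Limits of frames}

We use the following facts \cite{Bri,Fog}. The Hilbert scheme of $s$ points in $\PP^2$ is smooth and irreducible of dimension $2s$. For $s\geq2$, the non-reduced schemes form an irreducible divisor. The schemes of length $\mu$ supported at a fixed point form an irreducible variety of dimension $\mu-1$. It follows that the schemes of length $r$ with exactly $b$ support points outside $Q$ form a family of dimension at most $r+b$.

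Given a finite scheme $Z\subset\PP^2$, choose a chart $\{\ell_0=1\}$ containing it, with coordinate ring $\cO$. Put $A=\cO/I_Z$ and $\omega=\mathrm{Hom}_\CC(A,\CC)$, with module structure $(f\psi)(g)=\psi(fg)$. The trace of $A$ is $\tau=\sum_p\mu_p\delta_p\in\omega$, where $\mu_p$ is the length of the component $Z_p$ and $\delta_p$ is evaluation at $p$. Let $\varepsilon$ be the length of $Z\cap Q$. It equals the dimension of the kernel of $q$ on $\omega$. Since $q\omega$ consists of the functionals that vanish on the annihilator of $q$ in $A$, we have
\begin{equation}\label{eq:div}
\tau\in q\omega\quad\Longleftrightarrow\quad\hbox{no component $Z_p$ is a subscheme of $Q$.}
\end{equation}

We call a scheme $Z$ of length $r$ \emph{tight} if the linear map
$$ \rho:\ R_2^0\oplus A\to A\oplus\CC,\qquad(h,g)\mapsto(h+qg,\ \tau(g)) $$
is not surjective. Dually, there is a nonzero pair $(\psi,\gamma)\in\omega\oplus\CC$ with
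\begin{equation}\label{eq:tight}
q\psi=\gamma\tau\qquad\hbox{and}\qquad\psi(xx^T)=\gamma c\,\Id_3.
\end{equation}
This does not depend on the chart: intrinsically, $\psi$ is a functional on $H^0(\cO_Z(2))$. A solution with $\gamma=0$ exists if and only if $Z\cap Q$ imposes dependent conditions on conics, that is, $\varepsilon\geq6$. A reduced scheme has a solution with $\gamma=1$ if and only if it consists of the points of a frame.

\begin{proposition}\label{prop:limit}
For $r\geq4$, every tight scheme is a limit of frames with $r$ distinct points.
\end{proposition}

\begin{proof}
The tight locus is where an $(r+1)\times(r+5)$ matrix drops rank, so each of its components has dimension at least $2r-5$. It suffices to show that the tight schemes other than reduced frames lie in families of dimension at most $2r-6$. If $\gamma=0$, this holds because $b\leq r-\varepsilon\leq r-6$. So let $\gamma=1$ and let $Z$ be non-reduced.

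Let $\mathcal X$ be the variety of pairs $(Z,\psi)$ with $Z$ non-reduced of length $r$ and $q\psi=\tau$. For such pairs, (\ref{eq:div}) implies $b+\varepsilon\leq r-1$. There are $\varepsilon$ parameters for $\psi$, so $\dim\mathcal X\leq2r-1$. We must study the zero fiber of the map $S:\mathcal X\to\CC^5$ that restricts $\psi$ to $R_2^0$.

Take a skew-symmetric matrix $Y$ and $f\in\cO$, viewed as a homogeneous function of degree zero. The local flow of the vector field $f(x)\,Yx$ on $\CC^3\setminus\{\ell_0=0\}$ commutes with scaling and preserves $q$. It therefore induces a local flow on $\mathcal X$, along which $\psi(h)$ has derivative $2\psi(f\langle hx,Yx\rangle)$. Call $(Z,\psi)$ \emph{critical} if, for some nonzero $h\in R_2^0$, all these derivatives vanish.

Suppose $y_0\in S^{-1}(0)$ is not critical. Composing five flows gives local automorphisms $\phi_t$ of $\mathcal X$, for small $t\in\CC^5$, such that $t\mapsto S(\phi_t(y_0))$ is locally invertible. Then $(y_0,0)$ is isolated in its fiber under the map $S^{-1}(0)\times\CC^5\to\mathcal X$, $(y,t)\mapsto\phi_t^{-1}(y)$. So $S^{-1}(0)$ has dimension at most $2r-6$ at $y_0$.

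Now let $(Z,\psi)\in S^{-1}(0)$ be critical. The $2\times2$ minors of the matrix $(x\mid hx)$ annihilate $\psi$. Thus $hx=\ell_0(hx)\,x$ modulo the annihilator of $\psi$, and $x$ is an eigenvector of every polynomial in $h$. One such polynomial has rank one: take the projector for a simple eigenvalue or, if $h$ is nilpotent, its last nonzero power. Write it as $pp^T$, and put $u=\langle p,x\rangle$. Then $u\psi$ is annihilated by all linear forms vanishing at $p$. Moreover $(u\psi)(x)=cp\neq0$, by (\ref{eq:tight}). Hence $p$ is a point of $Z$. Scaling so that $\ell_0(p)=1$, we obtain
\begin{equation}\label{eq:crit}
u\psi=c\,\delta_p\qquad\hbox{and}\qquad u\tau=c\,q(p)\,\delta_p.
\end{equation}
So all other support points lie on the line $L=\{u=0\}$. Write $\mu=\mu_p$. For fixed $p$, there are at most $\mu-1$ parameters for $Z_p$ and $r-\mu$ for the rest of $Z$, hence $r-1$ in all.

If $p\notin Q$, then (\ref{eq:crit}) gives $\mu=r/3$, so $r\geq6$. The support points on $L$ satisfy a nontrivial condition: either one lies on $Q$, or $\sum_{p'}\mu_{p'}\,p'p'^T/q(p')=c\,\Id_3$, summed over the support of $Z$. The dimension is thus at most $2+(r-1)-1=r\leq2r-6$.

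If $p\in Q$, the dimension is at most $r$, which suffices for $r\geq6$. Let $r\in\{4,5\}$. Choose linear forms $y,w$ with $q=2uw+y^2$, $y(p)=0$ and $w(p)=1$. In the chart $w=1$, the component $\psi_p$ satisfies $u\psi_p=c\delta_p$ and $y^2\psi_p=(\mu-2c)\delta_p$. Since $2c$ is not an integer, the annihilator of $\psi_p$ is $(y^3,(\mu-2c)u-cy^2)$. So $Z_p$ contains a curvilinear scheme of length three that is determined by $p$ and $\mu$. For $\mu=3$ this determines $Z_p$, and for $\mu=4$ it leaves a $\PP^1$ of choices. In both cases the dimension is at most $1+(\mu-3)+(r-\mu)=r-2\leq2r-6$. For $\mu=r=5$, it confines $Z_p$ to a proper closed subset of an irreducible fourfold. The dimension is then at most $1+3=2r-6$.
\end{proof}

\subsection{From equations to tight schemes}

Let $Z$ have length $s$. We regard $\cO^{\otimes s}$ as the ring of polynomials in $s$ points $v_1,\ldots,v_s$ of the chart, and we consider the functional
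$$ \Omega:\ \cO^{\otimes s}\to A^{\otimes s}\to{\textstyle\bigwedge^s}A\simeq\CC. $$
On alternating polynomials, this gives the Pl\"ucker coordinates of $Z$, as in \cite{Hai}. An endomorphism of $A$, extended as a derivation, acts on $\bigwedge^sA$ by its trace. Therefore
\begin{equation}\label{eq:trace}
\Omega\Bigl(H\cdot\sum_jg(v_j)\Bigr)=\tau(g)\,\Omega(H)\qquad\hbox{for } g\in\cO,\ H\in\cO^{\otimes s}.
\end{equation}

\begin{lemma}\label{lem:r}
If $s=r$ and $\Omega$ vanishes on the ideal of maximal minors of $N$, then $Z$ is tight.
\end{lemma}

\begin{proof}
Take any $r+1$ pairs $(h_a,g_a)\in R_2^0\oplus\cO$, and form the square matrix with rows
$$ \Bigl((h_a+qg_a)(v_1),\ \ldots,\ (h_a+qg_a)(v_r),\ \sum_jg_a(v_j)\Bigr). $$
These rows are polynomial combinations of the rows of $N$, so $\Omega$ kills the determinant. Expand along the last column and use (\ref{eq:trace}). This shows that the value of $\Omega$ is, up to a nonzero constant, the determinant of the vectors $\rho(h_a,g_a)$. Hence $\rho$ is not surjective.
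\end{proof}

\begin{lemma}\label{lem:r-1}
If $s=r-1$ and $\Omega$ vanishes on the ideal of $(s-1)\times(s-1)$ minors of $B=B_s$, then $Z$ is contained in a tight scheme.
\end{lemma}

\begin{proof}
If $\varepsilon\geq5$, add a new point of $Q$. So assume $\varepsilon\leq4$. For $\chi\in\omega$, define the linear form $\ell_\chi=c^{-1}\sum_a\chi(x_a)x_a$. Put
$$ K=\{\chi\in\omega:\ q\chi=\ell_\chi\tau\},\qquad\kappa:{\textstyle\bigwedge^2}K\to\omega,\quad\chi\wedge\chi'\mapsto\ell_\chi\chi'-\ell_{\chi'}\chi. $$
These are independent of the chart when $\chi$ is viewed as a functional on $H^0(\cO_Z(1))$. Note that $K$ is the annihilator of the image of the map $\beta(f)=cqf-\sum_a\tau(x_af)x_a$ on $A$.

\smallskip
\emph{Step 1. We have $\dim K\geq2$, and $\kappa=0$ if equality holds.}
For $f\in\cO$, let $\underline f$ be the column $(f(v_1),\ldots,f(v_s))^T$. Consider the alternating forms on $A$ given by
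$$ \xi(f_1,\ldots,f_m)=\Omega\bigl(H\cdot\det(\underline{f_1},\ldots,\underline{f_m},B_J)\bigr), $$
where $H\in\cO^{\otimes s}$ and $B_J$ consists of $s-m$ columns of $B$. They vanish for $m\leq1$, by hypothesis. The form with $m=s$ and $H=1$ is nonzero. Choose a nonzero $\xi$ with $m$ minimal. By (\ref{eq:trace}), replacing a column $\underline{\beta(f)}$ by $B\underline f$ does not change the value of $\Omega$. But $B\underline f$ is a polynomial combination of columns of $B$. So $\xi(\beta(f),f_2,\ldots,f_m)=0$, by minimality. Thus $\xi\in\bigwedge^mK$, and $\dim K\geq m\geq2$.

If $\dim K=2$, then $\xi$ spans $\bigwedge^2K$, and $c\,\kappa(\xi)(f)=\sum_a\xi(x_a,x_af)$. We have
$$ \sum_a\underline{x_a}\wedge\underline{x_af}=\sum_{i,j}\langle v_i,v_j\rangle f(v_j)\,e_i\wedge e_j=-\sum_jf(v_j)\,Be_j\wedge e_j. $$
Each resulting determinant contains $s-1$ columns of $B$, so $\kappa(\xi)=0$.

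\smallskip
\emph{Step 2. There are independent $\chi_1,\chi_2\in K$ with $\kappa(\chi_1\wedge\chi_2)=0$.}
Every $\eta$ in the image of $\kappa$ satisfies $q\eta=0$ and $\eta(1)=0$. So $\kappa$ has rank at most $\max(\varepsilon-1,0)\leq3$. The Grassmannian of planes in $K$ has dimension $2(\dim K-2)$, and it meets $\PP(\ker\kappa)$ if this is at least the rank of $\kappa$. In view of Step 1, only the case $\dim K=3$, $\varepsilon=4$ remains.

In that case $\tau\notin q\omega$. For if $\tau=q\psi_0$, consider the seven-dimensional space of pairs $(\ell,\eta)\in R_1\oplus\omega$ with $q\eta=0$, and put $\chi=\ell\psi_0+\eta$. The three conditions $\ell_\chi=\ell$ define a subspace of dimension at least four that injects into $K$, a contradiction.

By (\ref{eq:div}), some component $Z_p$ lies in $Q$. The equation $q\chi=\ell_\chi\tau$ then gives $\ell_\chi(p)=0$ for all $\chi\in K$. So the image of $\kappa$ also vanishes on a nonzero socle element of $A_p$. This element and $1$ are independent in the four-dimensional algebra $A/qA$. Hence $\kappa$ has rank at most two, as required.

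\smallskip
\emph{Step 3. We construct the missing point.}
Write $\ell_i=\ell_{\chi_i}$, so that $\ell_1\chi_2=\ell_2\chi_1$. Suppose $\ell_1,\ell_2$ are dependent. After a change of basis, $\ell_1=0$. The functionals with $q\chi=0$ and $\chi(R_1)=0$ form a space of dimension $\max(\varepsilon-3,0)\leq1$, so $\ell_2\neq0$. Then $\chi_1$ is a functional on the length two scheme $\{q=\ell_2=0\}$ that vanishes on $R_1$. This forces $\chi_1=0$, a contradiction.

So $\ell_1,\ell_2$ define a point $p$. Choose the chart to contain both $p$ and $Z$; then $\cO=\CC[\ell_1,\ell_2]$. Since $\ell_1\chi_2=\ell_2\chi_1$, there is a functional $\psi$ on $\cO$ with $\ell_i\psi=\chi_i$ for $i=1,2$. The symmetric matrix $\psi(xx^T)-c\,\Id_3$ kills the coefficient vectors of $\ell_1$ and $\ell_2$, so it is a multiple of $pp^T$. We make it zero by adding a multiple of $\delta_p$ to $\psi$. Now $q\psi-\tau$ is annihilated by $\ell_1$ and $\ell_2$, and its value at $1$ is $r-s=1$. Hence $q\psi=\tau+\delta_p$.

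The functional $\psi$ vanishes on $(\ell_1,\ell_2)I_Z$. Choose a hyperplane in $I_Z$ that contains $(\ell_1,\ell_2)I_Z$ and on which $\psi$ vanishes. It is the ideal of a scheme of length $r$ that contains $Z$ and has trace $\tau+\delta_p$. This scheme satisfies (\ref{eq:tight}) with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
The equations vanish on $\cT_{r,3,d}$, by Lemma \ref{lem:eqs}. Conversely, let $T$ satisfy them. Since $d\geq2r$ and $\Cat_r$ has rank at most $r$, a theorem of Buczy\'nska and Buczy\'nski \cite[Theorem 1.6]{BB} shows that $T$ lies in the span of $\nu_d(Z)$ for a scheme $Z$ of length $s\leq r$. In this degree, spans vary continuously on the Hilbert scheme. So it suffices to show that $Z$ is contained in a limit of subsets of frames. For $s\leq r-3$, this follows from Lemma \ref{lem:phi} and the irreducibility of the Hilbert scheme.

Take $Z$ minimal, and suppose $s\geq r-2$. Then $T$ is an element of $\omega$ for which the pairing $T(fg)$ on $A$ is nondegenerate. Forms of any degree at least $r-1$ surject onto $A$. Choose $f_1,\ldots,f_s\in R_{r-1}$ that give a basis of $A$. Then (\ref{eq:minor}) is a fixed nonzero multiple of $\Omega(h_1\otimes\cdots\otimes h_s)$. The forms $g_j$ in (\ref{eq:frameeq}) have degree at least $d-r-1\geq r-1$. So the frame equations of degree $s$ say that $\Omega(DH)=0$ for all $H\in\cO^{\otimes s}$.

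If $s\in\{r-1,r\}$, then $Z$ lies in a tight scheme by Lemmas \ref{lem:r} and \ref{lem:r-1}, and Proposition \ref{prop:limit} applies. Let $s=r-2=k$. The sums $\sum_jg(v_j)$ generate the symmetric polynomials in $\cO^{\otimes s}$. So (\ref{eq:trace}) shows that $\Phi$ vanishes at the points of $Z$, listed with multiplicity. This condition defines a divisor on the Hilbert scheme. It does not contain the irreducible divisor of non-reduced schemes, since $\Phi(v,\ldots,v)\neq0$. Hence $Z$ is a limit of reduced schemes with $\Phi=0$. By Lemma \ref{lem:phi}, these are limits of subsets of frames.
\end{proof}

\subsection{Sharpness}

\begin{remark}
For $r\geq6$, the top degree $r+1$ in Theorem \ref{thm:ternary} cannot be lowered, whatever equations are used. Indeed, any $r$ distinct points of $Q$ form a tight scheme. By Proposition \ref{prop:limit} and (\ref{eq:polar}), every equation of degree at most $r$ for $\cT_{r,3,d}$ vanishes on the whole span of $\nu_d(Q)$. But for a sum of $r+1$ powers of distinct points of $Q$, the matrix $\Cat_r$ has rank $r+1$.
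\end{remark}

In five or more variables we meet an obstruction that is known for secant varieties; see \cite{IK} and \cite[Theorem 1.2]{BB}. The same kind of parameter count applies here.

\begin{proposition}\label{prop:five}
Fix $n\geq5$. If $r$ is sufficiently large and $d\geq2r$, then $\cT_{r,n,d}$ is not the zero set of any family of forms that are linear combinations of catalecticant minors.
\end{proposition}

\begin{proof}
Nonzero equations of $\cT_{r,n,d}$ have degree at least $k$. So those in question vanish on every tensor whose catalecticants all have rank less than $k$. Let $m$ be maximal with $2\binom{m+n-1}{n-1}<k$, and let $\mathfrak p\subset R$ be the ideal of a point. If $T$ vanishes on $(\mathfrak p^{2m+2})_d$, then $T(fg)=0$ for $f,g\in\mathfrak p^{m+1}$. So each catalecticant of $T$ has rank at most $2\binom{m+n-1}{n-1}<k$. These tensors form a vector space of dimension $\binom{2m+n}{n-1}$, which is asymptotic to $2^{n-2}r$ as $r\to\infty$. Since $2^{n-2}>n$ and $\dim\cT_{r,n,d}<nr$, they do not all lie in $\cT_{r,n,d}$.
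\end{proof}

\end{document}
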